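\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\kb{\overline{K}}
\def\t{\theta}
\def\ep{\varepsilon}
\def\aut{\operatorname{Aut}}
\def\rd{\operatorname{red}}
\def\tr{\operatorname{Tr}}

\begin{document}
\title{Okutsu frames of arbitrary polynomials and Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Newton polygon, Okutsu frame, residual polynomial, valued field}

\begin{abstract}
Let $(K,v)$ be a valued field and $f\in K[x]$ a monic polynomial. A monic polynomial $g$ is \emph{extremal} if no monic polynomial of the same degree has at least the same valuation at every root of $f$, and a larger one at some root. For $f$ irreducible over a local field, the primitive extremal polynomials form the Okutsu frames of $f$, which Gu\`ardia, Montes and Nart characterized by Newton polygons of higher order. We characterize the extremal polynomials of every degree by Newton polygons, with no hypothesis on $f$ or on $K$. The polynomial may be reducible, inseparable or have defect, and the field may be non-henselian of any rank. We deduce a classification of the extremal polynomials and of the Okutsu frames of an arbitrary polynomial.
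\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a field, $v$ a nontrivial valuation on an algebraic closure $\kb$, and $\Gamma=v(\kb^*)$. Let $K^h\subseteq\kb$ be the henselization of $K$. Let $f\in K[x]$ be a monic nonconstant polynomial, and $Z\subset\kb$ the set of its roots.

Suppose for a moment that $K$ is a local field of characteristic zero and $f$ is irreducible, with an integral root $\t$. Okutsu considered the monic polynomials $g$ of a given degree $m<\deg f$ for which $v(g(\t))$ is maximal. He showed that these maxima are attained at products of a few \emph{primitive} polynomials \cite{Ok}, which constitute an \emph{Okutsu frame} of $f$. The main theorem of Gu\`ardia, Montes and Nart \cite[Thms.~3.5, 3.9]{GMN} recognizes these frames by their Newton polygons and residual polynomials. It has been extended to discrete valuations \cite{FGMN}, to defectless irreducible polynomials over henselian fields \cite{MN}, and to all irreducible polynomials over henselian fields \cite{AGNR}. A version for the distances to a single algebraic element holds over any valued field \cite{NN2}.

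All these results deal with one valuation $g\mapsto v(g(\t))$. When $f$ has several irreducible factors over $K^h$ there are several such valuations, and a gain at one root may cause a loss at another. For discrete $v$, Stainsby's algorithm \cite{St} constructs in each degree one polynomial that maximizes a shifted minimum of these valuations. Our aim is a characterization, like that of \cite{GMN}, of all polynomials that cannot be improved.

\begin{defin}\label{extremal}
For monic $g,h\in K[x]$ of the same degree, write $g\preceq h$ if $v(g(\t))\le v(h(\t))$ for all $\t\in Z$. They are \emph{equivalent}, $g\approx h$, if $g\preceq h\preceq g$. We say that $g$ is \emph{extremal} if $g\preceq h$ implies $g\approx h$.

A nonconstant extremal polynomial prime to $f$ is \emph{primitive} if all polynomials equivalent to it are irreducible. An \emph{Okutsu frame} of $f$ is a set of representatives of the equivalence classes of primitive polynomials.
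\end{defin}

Each disc of $\kb$ gives rise to a Newton polygon operator and a slope $-\lambda$, of relative denominator $e$ (Section \ref{secNP}). Let $s(g)$ be the first abscissa at which the polygon of $g$ touches its supporting line of slope $-\lambda$, and let $R(g)$ be the residual polynomial attached to this line. Our main result is the following.

\begin{thm}\label{main}
A monic polynomial $g\in K[x]$ prime to $f$ is extremal if and only if the following conditions hold for every disc. Here $R'$ is the largest factor of $R(g)$ prime to $R(f)$.
\begin{enumerate}
\item If $s(f)>0$, then $R'$ is constant.
\item If $s(f)=0$, then $s(g)/e+\deg R'<\deg\psi$ for every irreducible factor $\psi$ of $R(f)$.
\end{enumerate}
\end{thm}

At most $\deg g$ discs need to be tested, and the assumption that $g$ is prime to $f$ causes no loss of generality (Section \ref{secExt}).

As a consequence, every $f$ has a finite Okutsu frame $\phi_1,\dots,\phi_r$ over $K^h$. Up to equivalence, the extremal polynomials of $K^h[x]$ prime to $f$ are exactly the monomials
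$$\phi_1^{a_1}\cdots\phi_r^{a_r},\qquad 0\le a_i<\ep_i,$$
and no two of these are equivalent. The $\phi_i$ and the $\ep_i$ are recognized on the first sides of the Newton polygons of $f$ (Theorem \ref{box}). In the absence of defect, the frames are the minimal families that, together with the factors of $f$, contain a linear polynomial and are closed under taking representatives of the types dividing $f$ (Theorem \ref{saturated}). For $f$ irreducible this gives back the theorem of \cite{GMN} (Corollary \ref{irreducible}). Over $K$ itself, the exponents that occur are cut out by explicit linear equations (Theorem \ref{general}). An example of rank two shows that unique factorization into primitive polynomials can then fail.

For $f$ irreducible over a henselian field our results are essentially contained in \cite{AGNR}. Unlike the frames of that paper, ours record only the maxima that are attained. For discrete $v$, the domination property (c) of Theorem \ref{saturated} was proved in \cite[Sec.~2]{St} for the union of the frames of the factors of $f$, together with approximations to these factors. Theorem \ref{box} has a forerunner in Delgado's work on plane curve singularities with several branches, where the irreducible absolute maximals of the value semigroup are identified with values of maximal contact \cite{De}. The compatibility condition of Section \ref{secDescent} is modelled on Ribenboim's approximation theorem \cite{Ri}.

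\section{Newton polygons of higher order}\label{secNP}
In this section we present Newton polygons in terms of discs. The results are known in other forms, in the theories of minimal pairs \cite{APZ} and of higher order polygons \cite{HN}, \cite{NN1}. We include short proofs of the statements we need.\medskip

\noindent{\bf Notation. }{\it We write $\rd$ for the residue map of $(\kb,v)$, and $P\sim Q$ if two polynomials differ by a nonzero constant factor. For $E\subseteq\kb$, we denote by $n_g(E)$ the number of roots of $g$ in $E$. Roots are always counted with multiplicity.}

\subsection{Discs and residual polynomials}
A \emph{disc} is a set
$$D=D(\alpha,\delta)=\{\beta\in\kb\mid v(\beta-\alpha)\ge\delta\},\qquad \alpha\in\kb,\ \delta\in\Gamma.$$
Its \emph{classes} are the equivalence classes of the relation $v(\beta-\beta')>\delta$ on $D$. If $E$ is a disc or a class, $\deg E$ is the least degree over $K$ of an element of $E$. The elements of $E$ of this degree are the \emph{centres} of $E$.

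Fix $\rho\in\kb$ with $v(\rho)=\delta$. The map $\beta\mapsto\bar\beta=\rd((\beta-\alpha)/\rho)$ identifies the classes of $D$ with the elements of the residue field of $\kb$. For $g\ne0$ write $g(\alpha+\rho x)=c\,g^*(x)$, where the least valuation of a coefficient of $g^*$ is zero. Put $\omega_D(g)=v(c)$ and $\tilde g=\rd(g^*)$. The polynomial $\tilde g$ is defined up to a constant factor, and other choices of $\alpha,\rho$ amount to an affine change of variable. For $g$ monic and any $\t\in D$, splitting $g$ into linear factors gives
\begin{equation}\label{roots}
\omega_D(g)=\sum_{g(\beta)=0}\min\{\delta,v(\t-\beta)\},\qquad
\tilde g\sim\prod_{g(\beta)=0,\ \beta\in D}(x-\bar\beta).
\end{equation}
In particular, $v(g(\t))\ge\omega_D(g)$, with equality if and only if $g$ has no root in the class of $\t$.

Suppose now that $\alpha$ is a centre of $D$. Let $\phi$ be its minimal polynomial over $K$, $d=\deg\phi$, and $\kappa$ the residue field of $K(\alpha)$. Put $\lambda=\omega_D(\phi)$. By (\ref{roots}), $\delta\mapsto\lambda$ is an increasing bijection of $\Gamma$, so that $\alpha$ and $\lambda$ determine $D$. Let $e$ be the order of $\lambda$ modulo $v(K(\alpha)^*)$, and fix $z\in K(\alpha)$ with $v(z)=e\lambda$.

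Write a nonzero $g\in K[x]$ as $g=\sum b_i\phi^i$, with $\deg b_i<d$. The \emph{Newton polygon} $N_\phi(g)$ is the lower convex envelope of the points $(i,v(b_i(\alpha)))$. Let $I$ be the set of indices at which $v(b_i(\alpha))+i\lambda$ is minimal, and $s=s(g)=\min I$. All elements of $I$ are congruent modulo $e$. The \emph{residual polynomial} of $g$ is
$$R(g)(y)=\sum_{s+je\in I}\rd\bigl(b_{s+je}(\alpha)z^j/b_s(\alpha)\bigr)\,y^j\in\kappa[y].$$
For the types of \cite{GMN}, these are the operators $N_i$ and $R_i$, up to an affine transformation of the plane and the normalization of $R_i$.

Fix $\eta\in\kb$ with $\eta^e=z$, and put $\xi=\rd(\phi(\alpha+\rho x)/\eta)$. Then $\xi\sim\tilde\phi$ is nonconstant.

\begin{lem}\label{residual}
For every nonzero $g\in K[x]$, we have $\tilde g\sim\xi^{s(g)}R(g)(\xi^e)$.
\end{lem}

\begin{proof}
A nonzero $b_i$ has no root in $D$, because $\deg b_i<\deg D$. Hence $b_i(\alpha+\rho x)/b_i(\alpha)$ has integral coefficients and reduces to $1$. It follows that $g(\alpha+\rho x)/(b_s(\alpha)\eta^s)$ has integral coefficients and reduces to
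$$\sum_{i\in I}\rd\bigl(b_i(\alpha)\eta^{i-s}/b_s(\alpha)\bigr)\xi^i=\xi^sR(g)(\xi^e).$$
This polynomial is nonzero because $\xi$ is nonconstant.
\end{proof}

\begin{defin}
The \emph{primes} of $D$ are the polynomials $\xi$ and $\psi(\xi^e)$, where $\psi\in\kappa[y]$ is monic irreducible and $\psi\ne y$. A \emph{representative} of a prime $p$ is a monic $h\in K[x]$ of degree $d\deg p/\deg\xi$ such that $\tilde h\sim p$.

For $p=\psi(\xi^e)$ we call $(\phi,\lambda,\psi)$ a \emph{type}, and we speak of representatives of the type. The type \emph{divides} $f$ if $\psi$ divides $R(f)$.
\end{defin}

Thus, a representative of $(\phi,\lambda,\psi)$ is a monic $h$ of degree $ed\deg\psi$, such that $N_\phi(h)$ is one-sided of slope $-\lambda$ and $R(h)\sim\psi$.

Every prime has a representative. For $\xi$ take $\phi$. For $\psi=y^l+\sum_{j<l}c_jy^j$ take $\phi^{el}+\sum_{j<l}b_j\phi^{ej}$, where $\deg b_j<d$ and $b_j(\alpha)/z^{l-j}$ is a lift of $c_j$.

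\begin{cor}\label{sameprimes}
The primes of $D$ are pairwise coprime, and every $\tilde g$ with $0\ne g\in K[x]$ is a constant times a product of primes. Up to constants and the choice of the variable, the primes depend only on $D$, and they do not change if $K$ is replaced by $K^h$.
\end{cor}

\begin{proof}
The first assertion follows from the definition and Lemma \ref{residual}. Since every prime has a representative, the primes are the irreducible elements of the monoid $\{\tilde g\mid 0\ne g\in K[x]\}/\!\sim$. By a theorem of Nart and Novacoski \cite[Thm.~1.2]{NN1}, a valuation on $K^h[x]$ extending $v$ has the same graded algebra as its restriction to $K[x]$. Thus, for every nonzero $h\in K^h[x]$ there is $g\in K[x]$ with $\omega_D(h-g)>\omega_D(h)$. Hence $K$ and $K^h$ give the same monoid.
\end{proof}

Every class of $D$ is a root of exactly one prime, as we see by considering the minimal polynomial of one of its elements.

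\subsection{The henselian case}
If $K$ is henselian, $\aut(\kb/K)$ preserves $v$ and permutes the discs. We say that a monic $g\in K[x]$ \emph{lies over} $D$ if each of its irreducible factors has a root in $D$.

\begin{lem}\label{over}
Let $K$ be henselian, and let $g$ lie over $D$.
\begin{enumerate}
\item[(i)] $\deg g=d\deg\tilde g/\deg\xi$.
\item[(ii)] $\omega_D(g)=(\deg g/d)\lambda$. If $\t\in\kb$ has no conjugate in $D$, then $v(g(\t))=(\deg g/d)\,v(\phi(\t))$.
\item[(iii)] If $g$ is irreducible, then $\tilde g$ is a constant times a power of a prime.
\item[(iv)] If the class $O$ is a root of the prime $p$, then the representatives of $p$ are the minimal polynomials of the centres of $O$.
\end{enumerate}
\end{lem}

\begin{proof}
The disc $D$ has a finite number $k$ of conjugates, and they are pairwise disjoint. They contain all roots of $g$, and each contains $\deg g/k$ of them. The same holds for $\phi$, and this proves (i). The functions $\beta\mapsto\min\{\delta,v(\alpha-\beta)\}$ and $\beta\mapsto v(\t-\beta)$ are constant on each conjugate of $D$. This proves (ii).

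Let $g$ be irreducible. Two of its roots in $D$ are related by an automorphism, which maps the class of the first onto the class of the second. A representative of a prime having a root in one of these classes has a root in the other one too. Hence both classes are roots of the same prime, which proves (iii).

Finally, let $h$ be the minimal polynomial of an element of $O$. Then $p$ divides $\tilde h$. By (i), $\deg h\ge d\deg p/\deg\xi$, with equality if and only if $\tilde h\sim p$. A representative of $p$ has exactly this degree and has a root in $O$. This proves (iv).
\end{proof}

\section{Extremal polynomials and Newton polygons}\label{secExt}
In this section $K$ is arbitrary, unless otherwise stated. We first explain why it suffices to consider polynomials prime to $f$. Let $f_0$ be the product of the distinct monic irreducible factors common to $f$ and $g$, and $f_1$ the product of the other irreducible factors of $f$. If $g\preceq h$, then $f_0$ divides $h$. Hence $g$ is extremal for $f$ if and only if $f_1=1$, or $g/f_0$ is extremal for $f_1$.

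Let $D$ be a disc meeting $Z$. A class of $D$ is \emph{free} if it does not meet $Z$. Define
$$
a_D(g)=\frac1{\deg\xi}\sum_{O\text{ free}}n_g(O),\qquad
\ep_D=\min\Bigl\{\frac{\deg p}{\deg\xi}\ \Big|\ p\text{ a prime dividing }\tilde f\Bigr\}.
$$
The sum is the degree of the largest factor of $\tilde g$ prime to $\tilde f$. By Lemma \ref{residual}, with $R'$ as in Theorem \ref{main},
\begin{equation}\label{dictionary}
\begin{array}{lll}
a_D(g)=e\deg R',&\quad\ep_D=1,&\quad\text{if }s(f)>0,\\[2pt]
a_D(g)=s(g)+e\deg R',&\quad\ep_D=\min_{\psi\mid R(f)}e\deg\psi,&\quad\text{if }s(f)=0,
\end{array}
\end{equation}
where $\psi$ runs over the irreducible factors of $R(f)$. These numbers are integers, and $a_D(gh)=a_D(g)+a_D(h)$. Since $\deg\xi$ is the least degree of a prime, Corollary \ref{sameprimes} shows that they are the same over $K$ and over $K^h$.

If $D$ does not meet $Z$, then $s(f)=0$ and $R(f)=1$, and the conditions of Theorem \ref{main} are empty. Thus, that theorem is contained in the following one.

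\begin{thm}\label{criterion}
For a monic $g\in K[x]$ prime to $f$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $g$ is extremal in $K[x]$.
\item[(b)] $g$ is extremal in $K^h[x]$.
\item[(c)] $a_D(g)<\ep_D$ for every disc $D$ meeting $Z$.
\end{enumerate}
\end{thm}

For $\beta\notin Z$, let $D_\beta$ be the disc around $\beta$ of radius $\max_{\t\in Z}v(\beta-\t)$. It is the only disc meeting $Z$ in which $\beta$ lies in a free class. Hence $a_D(g)=0$ unless $D=D_\beta$ for some root $\beta$ of $g$, and only these discs need to be tested.

\subsection{Sufficiency of the conditions}
We prove a stronger statement: under condition (c), the inequalities $g\preceq h$ determine all distances from the roots of $f$ to the roots of $h$.

\begin{proposition}\label{rigid}
Let $g\in K[x]$ be monic and prime to $f$, and suppose that it satisfies \textup{(c)}. Let $h\in K[x]$ be monic of the same degree, with $g\preceq h$. Then, for every $\t\in Z$, the multisets
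$$\{v(\t-\beta)\mid g(\beta)=0\},\qquad\{v(\t-\beta)\mid h(\beta)=0\}$$
coincide. In particular $g\approx h$, and $a_D(g)=a_D(h)$ for all discs $D$ meeting $Z$.
\end{proposition}

\begin{proof}
Put $n(E)=n_h(E)-n_g(E)$. For a disc $D$ and a root $\t\in Z$, put
$$\Delta(D)=\omega_D(h)-\omega_D(g),\qquad\Delta(\t)=v(h(\t))-v(g(\t))\ge0.$$

\emph{Claim 1. Let $D$ be a disc meeting $Z$, with $n(D)\le0$. Then either $n(O)=0$ for all classes $O$ of $D$ meeting $Z$, or $n(O)<0$ for one of them.}

Otherwise $n(O)\ge0$ for all these classes, with one strict inequality. Then every prime factor of $\tilde f$ occurs in $\tilde h$ at least as often as in $\tilde g$, and one of them, say $p$, occurs more often. Since $\deg p\ge\ep_D\deg\xi>a_D(g)\deg\xi$, we get
$$n_h(D)\ge n_g(D)-a_D(g)\deg\xi+\deg p>n_g(D),$$
a contradiction.\smallskip

\emph{Claim 2. Let $O$ be a class of a disc $D$. If $O$ meets $Z$ and $n(O)\le0$, there is $\t\in O\cap Z$ with $\Delta(\t)\le\Delta(D)$. If $n(O)<0$, we can make this inequality strict.}

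Let $\delta$ be the radius of $D$, and $X$ the set of roots of $gh$ in $O$. We use induction on $\#X$. If $X$ is empty, then $n(O)=0$, and $\Delta(\t)=\Delta(D)$ for all $\t\in O\cap Z$, by (\ref{roots}). Otherwise, let $D'\subseteq O$ be the smallest disc containing $X$, with the convention $D'=X$ if $\#X=1$.

Suppose that $D'$ does not meet $Z$, and take any $\t\in O\cap Z$. Then $v(\t-\beta)$ has the same finite value $\delta'>\delta$ for all $\beta\in X$. The roots $\beta\notin O$ satisfy $v(\t-\beta)\le\delta$. Hence (\ref{roots}) gives
$$\Delta(\t)=\Delta(D)+(\delta'-\delta)\,n(O),$$
and we are done.

Suppose that $D'$ meets $Z$. If $X$ were a single point, it would be a root of $f$, hence a root of $h$ and not of $g$, and we would have $n(O)>0$. So $D'$ is a disc of finite radius $\delta'>\delta$, and (\ref{roots}) gives
$$\Delta(D')=\Delta(D)+(\delta'-\delta)\,n(O),\qquad n(D')=n(O)\le0.$$
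By Claim 1, $D'$ has a class $O'$ meeting $Z$ with $n(O')\le0$. By the minimality of $D'$, this class does not contain the whole of $X$. By induction there is $\t\in O'\cap Z$ with $\Delta(\t)\le\Delta(D')$. This proves Claim 2.\smallskip

Now suppose that the two multisets differ for some $\t\in Z$. Let $\delta$ be the least value occurring in them with different multiplicities. It is finite, because the multisets have the same size. The disc $D=D(\t,\delta)$ satisfies $n(D)=0$ and $\Delta(D)=0$, whereas $n$ does not vanish on the class of $\t$. By Claim 1, some class $O$ of $D$ meeting $Z$ has $n(O)<0$. By Claim 2, $\Delta(\t')<0$ for some $\t'\in Z$, in contradiction with $g\preceq h$.

The multisets determine the values at the points of $Z$, and the number of roots in each disc or class meeting $Z$. This gives the last assertion.
\end{proof}

\subsection{Necessity over a henselian field}

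\begin{lem}\label{exchange}
Let $K$ be henselian, $D$ a disc meeting $Z$, and $\phi$ the minimal polynomial of a centre of $D$.
\begin{enumerate}
\item[(i)] Let $g,h$ be monic polynomials of the same degree lying over $D$, with $\tilde g$ prime to $\tilde f$. Then $g\preceq h$. Moreover, $g\approx h$ if and only if $\tilde h$ is prime to $\tilde f$.
\item[(ii)] Let $G$ be monic and irreducible, with $a=a_D(G)>0$. Then $\tilde G$ is prime to $\tilde f$, $\deg G=a\deg\phi$, and $G\preceq\phi^a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\t\in Z$. If $\t$ has no conjugate in $D$, then $v(g(\t))=v(h(\t))$ by Lemma \ref{over}(ii). Otherwise we may assume $\t\in D$, and the same lemma gives
$$v(g(\t))=\omega_D(g)=\omega_D(h)\le v(h(\t)).$$
Equality holds if and only if $\tilde h(\bar\t)\ne0$. This proves (i).

In (ii), $\tilde G$ is a power of a prime, by Lemma \ref{over}(iii). This prime vanishes at a free class, so it does not divide $\tilde f$. Hence $\deg\tilde G=a\deg\xi$, and we conclude by Lemma \ref{over}(i) and item (i).
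\end{proof}

\begin{proposition}\label{necessary}
If $K$ is henselian, every extremal polynomial $g$ prime to $f$ satisfies \textup{(c)}.
\end{proposition}

\begin{proof}
Suppose that $a=a_D(g)\ge\ep_D$ for some $D$. Write $g=g_1g_2$, where $g_1$ collects the irreducible factors $G$ with $a_D(G)>0$. By Lemma \ref{exchange}(ii), $g_1$ lies over $D$, it has degree $a\deg\phi$, and $\tilde g_1$ is prime to $\tilde f$.

Let $p$ be a prime factor of $\tilde f$ of least degree, and $\phi'$ a representative of $p$. It has degree $\ep_D\deg\phi$ and lies over $D$, by Lemma \ref{over}(iv). Put $h_1=\phi'\phi^{a-\ep_D}$. By Lemma \ref{exchange}(i), $g_1\preceq h_1$ and $g_1\not\approx h_1$. Since $g_2$ does not vanish on $Z$, we get $g\preceq h_1g_2$ and $g\not\approx h_1g_2$.
\end{proof}

\subsection{Descent from the henselization}\label{secDescent}
In higher rank $K$ need not be dense in $K^h$, so we cannot simply approximate the polynomial $h_1g_2$ above. We take a weighted trace instead. Here it is essential that $Z$ is stable under the whole group $\aut(\kb/K)$.

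\begin{defin}\label{compatible}
A function $\gamma\colon Z\to\Gamma$ is \emph{compatible} if the following holds for every convex subgroup $C\subseteq\Gamma$ and every $\sigma\in\aut(\kb/K)$: if $v\circ\sigma\equiv v\pmod C$ on $\kb^*$, then $\gamma\circ\sigma\equiv\gamma\pmod C$ on $Z$.
\end{defin}

The compatible functions form a group. If $g\in K[x]$ is prime to $f$, then $\t\mapsto v(g(\t))$ is compatible, because $g(\sigma\t)=\sigma(g(\t))$.

\begin{lem}\label{descent}
Let $\gamma$ be compatible, and let $h\in K^h[x]$ be monic, with $v(h(\t))\ge\gamma(\t)$ for all $\t\in Z$. Then there is a monic $h'\in K[x]$ of the same degree such that $v(h'(\t)-h(\t))>\gamma(\t)$ for all $\t\in Z$.
\end{lem}

\begin{proof}
Let $M/K$ be a finite normal extension containing $Z$ and the coefficients of $h$. Let $L=M\cap K^h$, and let $B$ be the integral closure in $M$ of the valuation ring of $K$. We use the following standard facts \cite[\S\S13--17]{En}. The extension $L/K$ is separable, and $(L,v)$ has the same residue field as $K$. The group $\aut(M/L)$ is the stabilizer of $v|_M$ in $\aut(M/K)$. The valuation ring of $v|_M$ is the localization of $B$ at $\{b\in B\mid v(b)>0\}$.

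Choose $\sigma_0=1,\sigma_1,\dots,\sigma_l\in\aut(M/K)$ restricting to the different $K$-embeddings of $L$. Fix $j\ge1$ and write $\sigma=\sigma_j$. The differences $v(b)-v(\sigma b)$, for $b\in M^*$, form a nonzero subgroup of $\Gamma$. Let $C$ be its convex hull. The valuation $v\bmod C$ is $\sigma$-invariant on $M$. By the conjugation theorem for $\kb/M$, some extension of $\sigma$ to $\kb$ preserves $v\bmod C$. Since $\gamma$ is compatible, the elements
$$c_\t=\gamma(\sigma\t)-\gamma(\t)+v(h(\t))-v(\sigma(h(\t))),\qquad\t\in Z,\ h(\t)\ne0,$$
belong to $C$. Hence there is $b\in M^*$ such that $v(b)-v(\sigma b)$ is positive and larger than all $c_\t$. Replacing $b$ by a positive power of it, divided by an element of $K$, we may assume $v(b)=0$. Write $b=b'/u_j$, with $b',u_j\in B$ and $v(u_j)=0$. Then $v(\sigma u_j)\ge-v(\sigma b)$, so $v(\sigma u_j)$ is positive and larger than all $c_\t$.

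Let $u\in L$ be the norm of $u_1\cdots u_l$ from $M$ to $L$. It is a multiple of each $u_j$ in $B$, and $v(u)=0$. After multiplying it by a unit of the valuation ring of $K$, we may assume $v(u-1)>0$. For all $j\ge1$ and $\t\in Z$ we now have
\begin{equation}\label{small}
v(\sigma_ju)>0,\qquad v\bigl(\sigma_j(u\,h(\t))\bigr)>\gamma(\sigma_j\t).
\end{equation}
The second inequality is trivial if $h(\t)=0$. Otherwise it follows from $v(\sigma_ju)>c_\t$ and $v(h(\t))\ge\gamma(\t)$.

Put $c=\tr_{L/K}(u)$, so that $v(c-1)>0$, and let
$$h'=c^{-1}\sum_{j=0}^l\sigma_j(uh)\in K[x].$$
This polynomial is monic, of the same degree as $h$. Since $\sigma_j$ permutes $Z$, (\ref{small}) shows that for $j\ge1$ the polynomial $\sigma_j(uh)$ has valuation greater than $\gamma(\t)$ at every $\t\in Z$. The same is true of $(c^{-1}u-1)h$, and hence of $h'-h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
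Condition (c) is the same over $K$ and over $K^h$. Thus, Propositions \ref{rigid} and \ref{necessary}, applied to $K^h$, show that (b) and (c) are equivalent. Clearly (b) implies (a).

Suppose that (b) fails, so that $g\preceq h$ and $g\not\approx h$ for some $h\in K^h[x]$. Apply Lemma \ref{descent} with $\gamma(\t)=v(g(\t))$. We get $h'\in K[x]$ with $g\preceq h'$. Also, $v(h'(\t))>\gamma(\t)$ whenever $v(h(\t))>\gamma(\t)$. Hence (a) fails.
\end{proof}

\section{Okutsu frames of an arbitrary polynomial}

\subsection{Classification over a henselian field}
Let $K$ be henselian. A disc $D$ meeting $Z$ is \emph{terminal} if $\ep_D>1$. By Lemma \ref{over}(iv), this means that all centres of $D$ lie in free classes. In that case every class of $D$ meeting $Z$ has degree at least $2\deg D$. Hence each $\t\in Z$ lies in at most $\log_2[K(\t):K]$ terminal discs. The numbers $a_D(g)$ and $\ep_D$ depend only on the conjugacy class of $D$.

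Let $D_1,\dots,D_r$ represent the conjugacy classes of terminal discs, and put $\ep_i=\ep_{D_i}$. Let $\phi_i$ be the minimal polynomial of a centre of $D_i$. We write
$$\mathcal A=\{a\in\Z^r\mid0\le a_i<\ep_i\text{ for all }i\},\qquad\phi^a=\phi_1^{a_1}\cdots\phi_r^{a_r}.$$

\begin{thm}\label{box}
Let $K$ be henselian.
\begin{enumerate}
\item[(i)] The polynomials $\phi^a$, for $a\in\mathcal A$, are extremal and prime to $f$. Every extremal $g$ prime to $f$ is equivalent to exactly one of them, given by $a_i=a_{D_i}(g)$.
\item[(ii)] The primitive polynomials are the minimal polynomials of the centres of the terminal discs. The set $\{\phi_1,\dots,\phi_r\}$ is an Okutsu frame of $f$, and all Okutsu frames arise in this way.
\end{enumerate}
\end{thm}

\begin{proof}
A centre $\alpha$ of $D_i$ lies in a free class, so $\phi_i$ is prime to $f$ and $D_\alpha=D_i$. Hence $a_D(\phi_i)=0$ if $D$ is not conjugate to $D_i$, and $a_{D_i}(\phi_i)=1$ by Lemma \ref{exchange}(ii). By Theorem \ref{criterion}, $\phi^a$ is extremal for $a\in\mathcal A$. By Proposition \ref{rigid}, these polynomials are pairwise inequivalent.

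Let $g$ be extremal and prime to $f$. Let $G$ be a monic irreducible factor of $g$, $\beta$ a root of $G$, and $D=D_\beta$. Then $0<a_D(G)\le a_D(g)<\ep_D$, so $D$ is terminal. After replacing $\beta$ by a conjugate, $D=D_i$ for some $i$. By Lemma \ref{exchange}, $G\approx\phi_i^{a_D(G)}$. Taking the product over all factors, we get (i).

A monomial $\phi^a$ with $\sum a_i>1$ is reducible, so its class is not primitive. If $h\approx\phi_i$, then $a_{D_i}(h)=1$ by Proposition \ref{rigid}. Thus $h$ has a root in $D_i$. Since $\deg h=\deg D_i$, it is the minimal polynomial of a centre of $D_i$, and in particular it is irreducible. Conversely, all these minimal polynomials are equivalent to $\phi_i$, by Lemma \ref{exchange}(i). This proves (ii).
\end{proof}

By (\ref{dictionary}), item (ii) reads as follows in terms of polygons. A polynomial $\phi$ prime to $f$ is primitive if and only if the first side of $N_\phi(f)$ gives rise to types $(\phi,\lambda,\psi)$ dividing $f$, and all of them have $e\deg\psi>1$. By Lemma \ref{residual}, the polynomials equivalent to $\phi$ are then the monic $\phi'$ of the same degree with $v(\phi'(\alpha))\ge\lambda$, where $\phi(\alpha)=0$.

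\subsection{Okutsu frames and saturated families}
We keep assuming that $K$ is henselian. Let $S$ be the set of monic irreducible factors of $f$.

\begin{defin}
A finite set $\Phi$ of monic irreducible polynomials is \emph{saturated} if:
\begin{enumerate}
\item $\Phi\cup S$ contains a polynomial of degree one.
\item For each $\phi\in\Phi\cup S$, every type $(\phi,\lambda,\psi)$ dividing $f$ has a representative in $\Phi\cup S$.
\end{enumerate}
\end{defin}

The slopes allowed in a type can be found recursively. If $\phi$ is linear, every $\lambda$ is allowed. If $\phi$ represents $(\phi_0,\lambda_0,\psi_0)$ and $\deg\phi>\deg\phi_0$, then by Lemma \ref{over} the allowed values are $\lambda>\lambda_0\deg\phi/\deg\phi_0$. If instead $\deg\phi=\deg\phi_0$, they are the same as for $\phi_0$.

We say that $f$ is \emph{defectless} if $K(\t)/K$ is defectless for all $\t\in Z$. This is automatic over a complete discretely valued field. We use only the following consequence: for $\t\in Z$ and $1\le m<[K(\t):K]$, the set
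\begin{equation}\label{attained}
\{v(\t-\beta)\mid\beta\in\kb,\ [K(\beta):K]\le m\}
\end{equation}
has a maximum. This is the existence of complete distinguished chains, due to Aghigh and Khanduja \cite{AK}; see also \cite[Sec.~5]{MN}.

\begin{thm}\label{saturated}
Let $K$ be henselian and $f$ defectless. For a finite set $\Phi$ of monic irreducible polynomials, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\Phi$ contains an Okutsu frame of $f$.
\item[(b)] $\Phi$ is saturated.
\item[(c)] For every monic $g\in K[x]$ there is a product $h$ of elements of $\Phi\cup S$, of the same degree, with $g\preceq h$.
\item[(d)] For every $m\ge0$ and every $c\colon Z\to\Gamma$, the function
$$g\longmapsto\min\nolimits_{\t\in Z}\{v(g(\t))-c(\t)\},$$
on monic polynomials of degree $m$, attains its maximum at a product of elements of $\Phi\cup S$.
\end{enumerate}
In particular, the Okutsu frames of $f$ are the minimal saturated sets.
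\end{thm}

\begin{proof}
Let $A$ be the set of all roots of the elements of $\Phi\cup S$.

Assume (a), and let $E$ be a disc or a class meeting $Z$. We claim that $A$ contains a centre of $E$. This is clear if some root of $f$ is a centre. Otherwise, by (\ref{attained}), we can choose $\t\in E\cap Z$ and $\beta$ of degree at most $\deg E$ so that $\delta=v(\t-\beta)$ is maximal. Since the centres of $E$ are among the candidates for $\beta$, the disc $D=D(\t,\delta)$ lies in $E$, and $\deg D=\deg E$. By the maximality of $\delta$, no class of $D$ meeting $Z$ contains a centre of $D$. Thus $D$ is terminal, and the claim follows from Theorem \ref{box}(ii).

Applied to a disc containing $0$ and a root of $f$, the claim yields a linear polynomial in $\Phi\cup S$. Applied to classes, it yields the required representatives, by Lemma \ref{over}(iv). Hence (b) holds.

Assume (b). We show first that $A$ contains a centre of every disc $D$ meeting $Z$. Fix $\t\in D\cap Z$, and consider the elements $\alpha\in A\setminus D$ that are centres of $D(\t,v(\t-\alpha))$. If there is none, then any element of $A\cap K$ lies in $D$, and it is a centre. Otherwise, choose such an $\alpha$ with $v(\t-\alpha)$ maximal. The class $O$ of $\t$ in $D(\t,v(\t-\alpha))$ contains $D$. The prime vanishing at $O$ is either $\xi$, which is represented by the minimal polynomial of $\alpha$, or it comes from a type dividing $f$. In both cases it has a representative in $\Phi\cup S$, so $A$ contains a centre $\alpha'$ of $O$.

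If $\alpha'\notin D$, it would be a centre of $D(\t,v(\t-\alpha'))\subseteq O$, against the choice of $\alpha$. Hence $\alpha'\in D$, and it is a centre of $D$.

Now let $G\notin S$ be a monic irreducible factor of $g$, with a root $\beta$. Lemma \ref{exchange}(ii), applied to $D_\beta$, shows that $G\preceq\phi^a$ for some $\phi\in\Phi\cup S$ and some $a\ge1$. This gives (c).

Condition (c) implies (d), because there are finitely many products of degree $m$. Finally, assume (d) and let $\phi$ be primitive. Take $m=\deg\phi$ and $c(\t)=v(\phi(\t))$. A product $h$ attaining the maximum satisfies $\phi\preceq h$, and hence $h\approx\phi$. Thus $h$ is irreducible and prime to $f$, so that $h\in\Phi$. This gives (a).
\end{proof}

For discrete $v$, the maxima in (d) provide the numerators of reduced triangular bases of fractional ideals \cite{St}. Thus, an Okutsu frame is exactly what must be added to the factors of $f$ in order to obtain all these maxima by multiplication.

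\begin{cor}\label{irreducible}
Let $K$ be henselian, and $f$ irreducible and defectless. Let $\phi_1,\dots,\phi_r,\phi_{r+1}=f$ be monic irreducible polynomials of strictly increasing degree. Then $\{\phi_1,\dots,\phi_r\}$ is an Okutsu frame of $f$ if and only if $\phi_1$ is linear and, for $1\le i\le r$, $\phi_{i+1}$ represents a type $(\phi_i,\lambda_i,\psi_i)$ dividing $f$.
\end{cor}

\begin{proof}
If $(\phi,\lambda,\psi)$ divides $f$, then $s(f)=0$ and $R(f)$ is a power of $\psi$, by Lemma \ref{over}(iii). So $-\lambda$ is the slope of the first side of $N_\phi(f)$. Hence each $\phi$ belongs to at most one type dividing $f$, and $f$ belongs to none.

A chain as in the statement is therefore saturated. Its members $\phi_1,\dots,\phi_r$ are primitive and pairwise inequivalent, because the degrees increase. Thus they form a frame. Conversely, a frame is saturated, and each of its members belongs to a type dividing $f$ whose representatives have larger degree. Starting from a linear polynomial and passing to representatives, we obtain a chain that ends at $f$. By minimality, it exhausts the frame.
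\end{proof}

For $K$ a local field and $f$ with integral coefficients, this is \cite[Thms.~3.5, 3.9]{GMN}. Indeed, by \cite[Thms.~2.13, 2.15]{GMN} the frames of that paper are ours, except that the linear polynomial is omitted there when $f$ has no root in the residue field.

\subsection{Classification over an arbitrary field}
Let $K$ be arbitrary. Let $\phi_1,\dots,\phi_r\in K^h[x]$ and $\mathcal A\subset\Z^r$ be the data of Theorem \ref{box} for $f$ over $K^h$. Consider the subgroup
$$\Lambda=\Bigl\{a\in\Z^r\ \Big|\ \t\mapsto\sum\nolimits_ia_i\,v(\phi_i(\t))\text{ is compatible}\Bigr\}.$$
By Definition \ref{compatible}, it is given by homogeneous linear equations. If $v$ has rank one, then $\Lambda=\Z^r$, since the only proper convex subgroup is $0$, and the automorphisms preserving $v$ fix $K^h$.

\begin{thm}\label{general}
The relation $g\approx\phi^a$ defines a bijection between the equivalence classes of extremal polynomials $g\in K[x]$ prime to $f$, and the set $\mathcal A\cap\Lambda$. The members of an Okutsu frame of $f$ over $K$ correspond to the minimal nonzero elements of $\mathcal A\cap\Lambda$, for the componentwise order.
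\end{thm}

\begin{proof}
By Theorems \ref{criterion} and \ref{box}, such a $g$ is equivalent to $\phi^a$ for a unique $a\in\mathcal A$. Since $g\in K[x]$, we have $a\in\Lambda$. Conversely, let $a\in\mathcal A\cap\Lambda$. Lemma \ref{descent}, applied to $h=\phi^a$ and $\gamma(\t)=v(\phi^a(\t))$, gives a monic $g\in K[x]$ with $g\approx\phi^a$. It is extremal over $K^h$, hence over $K$.

Suppose that $g\approx g'g''$, with $g',g''\in K[x]$ monic and nonconstant. Since the functions $a_D$ are additive and non-negative, $g'$ and $g''$ are extremal, and their exponent vectors are nonzero and add up to $a$. So $a$ is not minimal. Conversely, let $a'\in\mathcal A\cap\Lambda$ satisfy $a'\le a$ and $a'\ne0,a$. Then $a-a'\in\mathcal A\cap\Lambda$, and $g$ is equivalent to the product of the polynomials attached to $a'$ and $a-a'$.
\end{proof}

We end with an example in which $\Lambda\ne\Z^r$.\medskip

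\noindent{\bf Example. }Let $K=\Q((t))$, with the valuation of rank two composed of the $t$-adic and the $5$-adic valuations. Then $K^h\subset\Q_5((t))$ contains $i=\sqrt{-1}$. Choose a monic $P\in\Z[i][x]$ of degree $6$ such that $P$ and its complex conjugate $P^c$ satisfy, in $\Z_5[x]$,
$$P\equiv(x^2-2)^3-5,\qquad P^c\equiv(x^3-x-2)^2-5\pmod{25}.$$
Let $f=F_1F_2\in K[x]$, where $F_1=t^6P((x-i)/t)$ and $F_2=t^6P^c((x+i)/t)$. Put
$$
\begin{array}{ll}
\phi_1=x-i,&\quad\phi_2=(x-i)^2-2t^2,\\[2pt]
\phi_3=x+i,&\quad\phi_4=(x+i)^3-t^2(x+i)-2t^3.
\end{array}
$$
We work first over $K^h$. The first sides of $N_{\phi_1}(f)$ and $N_{\phi_3}(f)$ have slope $-v(t)$, and their residual polynomials are powers of $y^2-2$ and $y^3-y-2$. These are irreducible over $\mathbb F_5$, and the types are represented by $\phi_2$ and $\phi_4$. The second sides are horizontal, and their types are represented by $\phi_3$ and $\phi_1$.

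The polynomials $\phi_2$ and $\phi_4$ belong to one type dividing $f$ each, with $\lambda=2v(t)+v(5)/3$ and $\lambda=3v(t)+v(5)/2$ respectively. These types are represented by $F_1$ and $F_2$, which are therefore irreducible and defectless. Hence $\{\phi_1,\dots,\phi_4\}$ is an Okutsu frame over $K^h$, with $(\ep_1,\dots,\ep_4)=(2,3,3,2)$.

The polynomial $f$ is irreducible over $K$, and all automorphisms of $\kb/K$ preserve the $t$-adic valuation. Thus $\Lambda$ is defined by $a_1+2a_2=a_3+3a_4$. The nonzero elements of $\mathcal A\cap\Lambda$ are
$$(1,0,1,0),\quad(0,1,2,0),\quad(1,1,0,1),\quad(0,2,1,1),\quad(1,2,2,1).$$
They correspond to extremal polynomials $g_1,\dots,g_5\in K[x]$, with $\deg g_j=2j$. The first four form an Okutsu frame of $f$ over $K$, and
$$g_5\approx g_1g_4\approx g_2g_3.$$
So the unique factorization of Theorem \ref{box} can fail over a non-henselian field, even for $f$ irreducible, although the criterion of Theorem \ref{main} remains valid.

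\end{document}
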